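# Melting of Frozen Spiral States in Oscillatory Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of frozen multi-spiral states, using the equations for spiral positions and phases to which the complex Ginzburg-Landau equation reduces at small nonlinear frequency shift $c$. The lag of the phases behind the moving cores acts as a negative friction. We prove that it prevails in large systems at small $c$: every regular frozen state of $N$ spirals, ordered or not, is unstable for all but a vanishing fraction of the charge patterns. For states that would be stable without the lag, the sum of the growth rates is of exact order $Nc\log\min(N,1/c)$. A condition on the charges is necessary, since we also prove that the dilute like-charged triangular crystal is stable at every size.

---

A two-dimensional oscillatory medium started from random initial conditions often settles into a mosaic of spiral waves. Such patterns were long regarded as frozen [1,2]. Brito, Aranson and Chaté [3] found numerically that they keep moving, as a "vortex liquid" or a "vortex glass", and reproduced this motion with ordinary differential equations for the spirals. Later simulations found wandering cores in other media [4] and aging in the presence of noise [5]. Aguareles, Chapman and Witelski derived the leading-order laws of motion for any number of spirals by matched asymptotics [6]. Why the liquid fails to freeze has remained unexplained. The only analytical statement we know of is the remark in [3] that a square lattice of alternating charges is unstable.

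In this Letter we identify the mechanism of the instability and prove that it operates without any assumption of spatial order. We bound the total growth rate from above and below, uniformly in the size of the system. The results are theorems about the reduced equations of the liquid regime. The reduction itself is asymptotic, and we take it from earlier work.

The complex Ginzburg-Landau equation (CGLE) without linear dispersion reads

$$\partial_tA=A-(1+ic)|A|^2A+\Delta A. \tag{1}$$

Its spirals carry a charge $m=\pm1$ and select a wavenumber $k$ that is exponentially small in $1/c$ [7]. For $c<0.845$, distant spirals repel each other whatever their charges [8].

We measure lengths in units of $1/|ck|$ and times in units of order $1/(c^3k^2)$. Spiral $j$ has position $z_j$, phase $\phi_j=\zeta_j/c$, charge $m_j$ and weight $u_j=e^{\zeta_j}$. For small $c$ and distant cores,

$$\dot z_j=-(\gamma+m_jJ)\sum_{k\ne j}\frac{u_k}{u_j}\nabla_jV_{jk},\qquad c\,\dot u_j=\sum_kV_{jk}u_k. \tag{2}$$

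Here $J$ is rotation by a right angle, and $\gamma=\beta c$ with $\beta=0.48$ [3,8]. We take $0<c\le1$. The boundary conditions are periodic, on a rhombus with angle between $60^\circ$ and $90^\circ$. The coupling $V_{jk}$ is the sum of $f(|r|)$ over the nonzero vectors $r$ from $z_j$ to the periodic images of $z_k$, where $f=K_0$ is the modified Bessel function.

Equations (2) differ in two respects from Eqs. (6) of [3]. First, the algebraic prefactors agree only to leading order in the inverse distance. Second, the transverse drift carries the spiral's own charge, as in Eq. (3) of [3], rather than that of its neighbor. Both choices follow [6], whose dilute limit is recovered by setting $\gamma=0$ and taking for $u$ the positive eigenvector of $V$. The Cole-Hopf variables $u_j$ are also familiar from oscillator lattices [9].

An exact balance law shows what drives the motion. Let $\mathcal R=u^TVu/|u|^2$, and let $\langle\cdot\rangle$ be the average over spirals with weights $p_j=u_j^2/|u|^2$. Equations (2) give $\mathcal R=c\langle\dot\zeta\rangle$ and

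$$\partial_{\zeta_j}\mathcal R=2p_j(c\dot\zeta_j-\mathcal R),\qquad \nabla_j\mathcal R=-2p_j(\gamma+m_jJ)^{-1}\dot z_j .$$

Therefore

$$\frac{\dot{\mathcal R}}{2c}=\langle\dot\zeta^2\rangle-\langle\dot\zeta\rangle^2-\frac{\beta}{1+\gamma^2}\langle|\dot z|^2\rangle. \tag{3}$$

The positions descend the function that the phases climb. While the cores stay apart, $\mathcal R$ is bounded, so sustained motion requires a sustained spread of frequencies.

If the phases adjusted instantly, $\mathcal R$ would equal the largest eigenvalue $\lambda(z)$ of $V$. Only the last term of (3) would remain, and all motion would die out. Any liquid behavior is thus due to the lag of the phases.

A *frozen state* has fixed cores and a common frequency:

$$Vu=\lambda u,\qquad \sum_{k\neq j}u_k\nabla_jV_{jk}=0. \tag{4}$$

These are the critical points of $\lambda(z)$. They exist for every $N$, because $\lambda$ diverges at collisions and so has a minimum. They do not depend on $c$ or on the charges.

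To test their stability, we displace $z_j$ by $x_j/u_j$ and write the weights as $e^{\lambda t/c}(u_j+y_j)$. Using (4), the linearized equations are

$$\dot x=-\Gamma(Hx+B^Ty),\qquad c\,\dot y=Bx-Ly. \tag{5}$$

Here $L=\lambda-V$ and $\Gamma=\gamma+\Omega$, with $\Omega=\mathrm{diag}(m_jJ)$. The remaining blocks are, for $k\ne j$,

$$B_{jk}=(\nabla_kV_{jk})^T,\quad B_{jj}=0,\quad H_{jk}=-\nabla_j\nabla_jV_{jk},\quad H_{jj}=-\sum_{k\ne j}\frac{u_k}{u_j}H_{jk}.$$

Writing $y_j=u_j\psi_j$, we have

$$y^TLy=\tfrac12\sum_{j,k}V_{jk}u_ju_k(\psi_j-\psi_k)^2,\qquad (B^Ty)_j=\sum_{k\ne j}u_k(\psi_k-\psi_j)\nabla_jV_{jk}. \tag{6}$$

The global phase shift $y=u$ decouples, and we discard it. On its orthogonal complement, $L$ has eigenvalues $0<\ell_1\le\dots\le\ell_{N-1}$. We set

$$Z=L^{-1/2}B,\qquad S=H+Z^TZ .$$

By second-order perturbation theory, $\lambda$ changes by $x^TSx/|u|^2$, so $S$ is the stiffness matrix of the state.

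We call a frozen state *$M$-regular* if:

(i) the cores are at least $1/M$ apart, and every disc of radius $M$ contains one;

(ii) $u_j/u_k\le M$ for all $j,k$;

(iii) every $2\times2$ block satisfies $S_{jj}\ge1/M$.

Conditions (i) and (ii) say that the spiral domains have comparable sizes. Condition (iii) says that each core is caged, in the sense that moving it alone raises $\lambda$. Neither periodicity nor positivity of $S$ is required. Large square, triangular and honeycomb lattices of any spacing are examples, by symmetry and because $\Delta f=f>0$.

Let $s_n$ be the eigenvalues of (5), and define

$$G=\sum_n\max(\mathrm{Re}\,s_n,0),\qquad \Lambda=\log\min(N,1/c).$$

Our results are the following.

**(A)** *For every $M$ there are positive constants $\Lambda_0,\kappa,\delta$ such that, if $\Lambda\ge\Lambda_0$, every $M$-regular frozen state obeys*

$$G\ge\kappa\,cN\Lambda \tag{7}$$

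*for all but a fraction $\exp(-N^\delta)$ of the $2^N$ charge patterns. For even $N$, the same holds among the neutral patterns.*

**(B)** *If such a state is a local minimum of $\lambda$, then $G\le C(M)\,cN\Lambda$ for every charge pattern.*

**(C)** *Consider the triangular lattice with a sufficiently large spacing $a$. With equal charges it is linearly stable, apart from the three symmetry modes, for every $N$ and every $c\le1$. If at least a fraction $p>0$ of the nearest-neighbor bonds join opposite charges, in any arrangement, then (7) holds for $\Lambda\ge\Lambda_0$, with constants depending only on $a$ and $p$.*

In the proofs, $C$ and $\kappa$ denote positive constants that depend only on $M$ and may change from line to line. We take $\Lambda$ large and normalize $1\le u_j\le M$.

By (i), the area of the system is comparable to $N$. The row sums of $V$ and of its derivatives are bounded, so $\lambda,\|H\|\le C$. Since $|f'|\le Cf$ for $r\ge1/M$, the Cauchy-Schwarz inequality in (6) gives $|B^Ty|^2\le C\,y^TLy$. Hence $\|Z\|\le C$. We fix a constant $\omega_0(M)\ge2(\|H\|+\|Z\|^2)$.

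Eliminating $y$ gives the characteristic polynomial of (5):

$$P(s)=\det(s+L/c)\,\det\big(s+\Gamma[S-E(s)]\big),\qquad E(s)=cs\,Z^T(L+cs)^{-1}Z. \tag{8}$$

For small $cs$, the term $-E(s)$ is a friction of negative sign. Its size and its effect on the cores will be measured by

$$F=Z^T(L+c)^{-1}Z,\qquad \Theta=\mathrm{tr}(\Omega^TS\Omega F).$$

The proof of (A) has three steps. We show that $\mathrm{tr}F$ is of order $N\Lambda$, that a large $\Theta$ forces instability, and that $\Theta$ is large for most charge patterns. Only the last step uses (iii).

*We first estimate $\mathrm{tr}F$.* Cut the period cell into $n^2$ equal boxes with side between $3M$ and $6M$. Each holds between $1$ and $C$ cores, and $V_{jk}\ge\kappa$ for distinct cores in the same or adjacent boxes. If $\bar\psi$ denotes the box averages, (6) gives

$$y^TLy\ge\kappa\Big[\sum_j(\psi_j-\bar\psi)^2+\sum_{\rm adjacent}(\bar\psi-\bar\psi')^2\Big].$$

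The $\alpha$th nonzero eigenvalue of the Laplacian on the periodic $n\times n$ grid is at least $\kappa\alpha/n^2$. Require $\bar\psi$ to be orthogonal to the $\alpha$ lowest grid modes, or to vanish if $\alpha\ge n^2$. Then $y^TLy\ge\kappa(\alpha/N)|y|^2$. The min-max principle, followed by summation, yields

$$\ell_\alpha\ge\frac{\kappa\alpha}{N},\qquad \sum_\alpha\frac1{\ell_\alpha+c}\le CN\Lambda,\qquad \sum_\alpha\frac{c^2}{(\ell_\alpha+c)^2}\le CcN. \tag{9}$$

In particular, $\mathrm{tr}F\le CN\Lambda$.

For the lower bound we use compression waves. For a nonzero reciprocal vector $q$ of the period cell, set

$$\chi_j=u_je^{iq\cdot z_j},\qquad (\xi_q)_j=\hat q\,\chi_j .$$

Let $r$ run over the vectors from $z_j$ to all other cores and images, with $k$ the core reached. By (4),

$$(B\xi_q)_j=e^{iq\cdot z_j}\sum_ru_kf'(|r|)(\hat r\cdot\hat q)(e^{iq\cdot r}-1)=-i|q|e^{iq\cdot z_j}\big[\tau_j+O(|q|)\big],$$

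where $\tau_j=\sum_ru_k|f'(|r|)|\,|r|(\hat r\cdot\hat q)^2\le C$. The disc of radius $M$ about $z_j+2M\hat q$ contains a core, so $\tau_j\ge\kappa$. For $|q|\le q_0$, with $q_0(M)$ small, it follows that

$$|\chi^*B\xi_q|\ge\kappa|q|N,\qquad |B\xi_q|^2\le Cq^2N,\qquad \chi^*L\chi\le Cq^2N .$$

Let $\Pi$ project on the modes with $0<\ell_\alpha\le Tq^2$. The component of $\chi$ on the higher modes has squared norm at most $CN/T$. Therefore

$$\kappa|q|N\le C\sqrt N\,|\Pi B\xi_q|+C|q|N/\sqrt T .$$

For a large fixed $T$ this gives $|\Pi B\xi_q|^2\ge\kappa q^2N$. Since $F=B^TL^{-1}(L+c)^{-1}B$, we obtain

$$\xi_q^*F\xi_q\ge\frac{\kappa N}{q^2+c}.$$

The waves are nearly orthogonal, by the usual large-sieve argument. Consider the field equal to $u_jx_j$ on the disc of radius $1/(2M)$ about each $z_j$, and zero elsewhere. Its Fourier coefficient is $\sum_ju_jx_je^{-iq\cdot z_j}$ times a factor that is at least $\kappa$ for $|q|\le q_0$. Parseval's identity then gives $\sum_{|q|\le q_0}|\xi_q^*x|^2\le CN|x|^2$. Hence

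$$\mathrm{tr}F\ge\frac1{CN}\sum_q\xi_q^*F\xi_q\ge\kappa\sum_{0<|q|\le q_0}\frac1{q^2+c}\ge\kappa N\Lambda. \tag{10}$$

The logarithm is specific to two dimensions.

*We next show that, for any fixed $\theta>0$,*

$$\Theta\ge\theta N\Lambda\ \text{ and }\ \Lambda\ge\Lambda_0(M,\theta)\quad\Longrightarrow\quad G\ge\tfrac18\theta\,cN\Lambda. \tag{11}$$

Perturbing individual eigenvalues would fail at large $N$, where their spacing is much smaller than $c$. We compute a weighted sum over the whole spectrum instead.

We have $S-E=H+Z^TL(L+cs)^{-1}Z$ and $|\ell+cs|\ge\ell\,|\mathrm{Im}\,s|/|s|$. Hence

$$\|\Gamma(S-E)/s\|\le\omega_0/|\mathrm{Im}\,s|,$$

and all eigenvalues lie in the strip $|\mathrm{Im}\,s|\le\omega_0$. For $\mathrm{Re}\,s>0$ we have $|\ell+cs|\ge\ell$, so the growing modes satisfy $|s|\le\omega_0$.

Take $R\ge4\omega_0$ and $g(s)=s/(1+s^2/R^2)^2$. With $s/R=s'+is''$,

$$\mathrm{Re}\,g(s)=\mathrm{Re}\,s\;\frac{(1+s'^2-s''^2)^2+4s''^2(1-s''^2)}{|1+s^2/R^2|^4}.$$

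The fraction is positive in the strip, and less than $2$ for $|s|\le R/4$. Partial fractions then give

$$2G\ge\sum_ng(s_n)=-\frac{R^3}{2}\,\mathrm{Im}\,(\log P)''(iR). \tag{12}$$

By (8), $P=\det(s+L/c)\,s^{2N}e^{\varphi(s)}$, where $\varphi=\mathrm{tr}\log(1+\Gamma(S-E)/s)$. The first factor contributes $\sum_\alpha g(-\ell_\alpha/c)=O(cN)$ to (12), by (9). Constants in $O(\cdot)$ may now depend on $R$. The second factor contributes nothing.

To evaluate $\varphi$, we work on the disc $|s-iR|\le R/2$. There $\Gamma(S-E)/s$ and $\Omega S/s$ have norm at most $1/2$, and $|\ell+cs|\ge(\ell+c|s|)/2$. Moreover,

$$E-csF=c^2s(1-s)\,Z^T(L+cs)^{-1}(L+c)^{-1}Z .$$

By (9), the trace norm of this matrix and the squared Hilbert-Schmidt norm of $E$ are both $O(cN)$.

Now expand $\varphi$ to first order in

$$\Gamma(S-E)-\Omega S=\gamma(S-E)-\Omega E .$$

The remainder is bounded by a constant times the squared Hilbert-Schmidt norm of this difference, which is $O(cN)$. The first-order term in $\gamma$ is also $O(cN)$. Thus

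$$\varphi(s)=\mathrm{tr}\log(1+\Omega S/s)-c\,\mathrm{tr}\big[(1+\Omega S/s)^{-1}\Omega F\big]+O(cN). \tag{13}$$

The error is analytic on the disc, so its second derivative at $iR$ is $O(cN)$ by Cauchy's estimate.

Since $\Omega$ is antisymmetric and $S$ is symmetric, $\mathrm{tr}(\Omega S)^n=0$ for odd $n$. The first term of (13) is therefore a real series in $s^{-2}$, and it drops out of (12).

Similarly, $t_n=\mathrm{tr}[(\Omega S)^n\Omega F]$ vanishes for even $n$. The second term of (13) is then $c\sum_{n\ \rm odd}t_ns^{-n}$, with $t_1=-\Theta$ and $|t_n|\le\omega_0^n\,\mathrm{tr}F$. Inserting this in (12) gives

$$2G\ge c\,\Theta-\frac{8\omega_0^3}{R^2}\,c\,\mathrm{tr}F-C_R\,cN .$$

Because $\mathrm{tr}F\le CN\Lambda$, we can fix $R$ so that the second term is at most $\theta cN\Lambda/2$ in magnitude. For large $\Lambda$, the third is at most $\theta cN\Lambda/4$. This proves (11).

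*It remains to bound $\Theta$ for most charge patterns.* Take the $m_j$ to be independent random signs. Fix $\eta\le1/2$ and split $F=F_1+F_2$, where $F_2$ collects the modes with $\alpha\le N^\eta$. By (9),

$$\|F_1\|_{\rm HS}^2\le CN^{2-\eta},\qquad \mathrm{tr}F_2\le CN(1+\eta\Lambda).$$

For the second bound, use $\mathrm{tr}F_2\le CN^\eta/c$ when $c\ge N^{-1/2}$. Otherwise $\log N\le2\Lambda$, and we use $\mathrm{tr}F_2\le CN(1+\eta\log N)$.

Up to an error of at most $C\,\mathrm{tr}F_2$, the quantity $\Theta$ equals

$$\Theta_1=\sum_{j,k}Q_{jk}m_jm_k,\qquad Q_{jk}=\mathrm{tr}\big[J^TS_{jk}J\,(F_1)_{kj}\big].$$

By (iii), the mean of $\Theta_1$ is $\mathrm{tr}\,Q\ge\mathrm{tr}F_1/M$. By (10), we can fix $\eta$ and $\theta$, depending only on $M$, so that this mean exceeds the error by $2\theta N\Lambda$ for large $\Lambda$.

The Hanson-Wright inequality [10] states that

$$\mathrm{Prob}\big(|\Theta_1-\mathrm{tr}\,Q|>t\big)\le2\exp\Big[-\kappa\min\Big(\frac{t^2}{\|Q\|_{\rm HS}^2},\frac{t}{\|Q\|}\Big)\Big].$$

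Here $\|Q\|\le\|Q\|_{\rm HS}\le CN^{1-\eta/2}$. Taking $t=\theta N\Lambda$, we find $\Theta\ge\theta N\Lambda$ except with probability $2\exp(-\kappa N^{\eta/2})$. Neutral patterns form a fraction at least $(2N)^{-1/2}$ of all patterns. Together with (11), this proves (A) with $\delta=\eta/3$.

*We now prove the upper bound (B).* At a local minimum, $S\ge0$. In the variables $X=S^{1/2}x$ and $Y=L^{1/2}y-Zx$, Eqs. (5) become

$$\dot X=-S^{1/2}\Gamma(S^{1/2}X+Z^TY),\qquad \dot Y=-LY/c+Z\Gamma(S^{1/2}X+Z^TY).$$

Perturbations with $X=Y=0$ are stationary, so no nonzero eigenvalue is lost. We have

$$\begin{aligned}X\cdot\dot X+Y\cdot\dot Y&=-\gamma X^TSX+2Y^TZ\Omega S^{1/2}X+\gamma|Z^TY|^2-Y^TLY/c\\&\le2c\,X^TS^{1/2}\Omega^TF\Omega S^{1/2}X+Y^T\big(C-L/(2c)\big)Y,\end{aligned}$$

where the cross term was bounded by Young's inequality with weight $(L+c)/(2c)$.

By Ky Fan's theorem [11], the sum of the positive real parts of the eigenvalues of a matrix is at most the sum of the positive eigenvalues of its symmetric part. The $X$ block above is nonnegative, with trace $2c\Theta$. By (9), the $Y$ block has at most $CcN$ positive eigenvalues, each at most $C$. Hence

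$$G\le2c\,\Theta+CcN\le CcN\Lambda,$$

which is (B).

*We turn to the triangular crystal (C).* Here $u_j=1$. At wavevector $q$, the operators $L$, $H$ and $B$ become $\ell$, $H(q)$ and $iw^T$, with

$$\ell=\sum_rf\,(1-\cos q\cdot r),\qquad H(q)=\sum_r\nabla\nabla f\,(1-\cos q\cdot r),\qquad w=\sum_rf'\,\hat r\sin q\cdot r .$$

Put $h=\mathrm{tr}\,H(q)$, $d=\det H(q)$, $\nu=w^T\mathrm{adj}\,H(q)\,w$ and $\mu=1+\gamma^2$. For equal charges, (8) factors into the cubics

$$cs^3+(\ell+c\gamma h)s^2+\big[\gamma(h\ell+|w|^2)+c\mu d\big]s+\mu(\ell d+\nu).$$

The value $q=0$ gives the three symmetry modes. For $q\ne0$ and $H(q)>0$, the Routh-Hurwitz criterion places all roots in the open left half-plane whenever

$$\frac{\nu}{\ell(h\ell+|w|^2)}<\frac\beta\mu. \tag{14}$$

Divide $f$ by $f(a)$, which only rescales time, and let $a\to\infty$. Only the nearest neighbors $\pm ae_i$ survive, where the three unit vectors $e_i$ sum to zero. With $\vartheta_i=a\,q\cdot e_i$ and $v_i=1-\cos\vartheta_i$,

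$$H(q)=2\sum_iv_i\,e_ie_i^T,\qquad w=-2\sum_ie_i\sin\vartheta_i .$$

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $v_i$. The relation $\sum_i\vartheta_i=0$ implies $4\sigma_2=\sigma_1^2+2\sigma_3$. For distinct $i,j,k$, it also gives

$$D_i\equiv(\sin\vartheta_j-\sin\vartheta_k)^2=(2-v_i)(2\sigma_1-3v_i-2v_jv_k).$$

We find $\ell=h=2\sigma_1$, $d=3\sigma_2$, and

$$|w|^2=2\sum_iD_i=12\sigma_1-4\sigma_1^2+4\sigma_2,\qquad \nu=6\sum_iv_iD_i=36\sigma_2-3\sigma_1^2-6\sigma_1\sigma_2 .$$

Thus $d\ge3\ell^2/16$, which means $H(q)\ge\ell/4$. Furthermore, since $\sigma_1\sigma_2\ge9\sigma_3$,

$$\ell(h\ell+|w|^2)-4\nu=32\sigma_1\sigma_2-72\sigma_3\ge0 .$$

The left side of (14) is therefore at most $1/4$ throughout the Brillouin zone, whereas $\beta/\mu>0.39$.

This margin survives at large finite $a$. Every lattice vector obeys $1-\cos q\cdot r\le C|r/a|^2\ell$ and $|\sin q\cdot r|\le C|r/a|\sqrt\ell$, with $C$ absolute. The neglected terms thus change $\ell$ and $H(q)$ by $o(\ell)$, and $w$ by $o(\sqrt\ell)$, uniformly in $q$. The limiting denominator in (14) is at least $6\ell^2$, so the ratio converges uniformly. This proves the stability of the like-charged crystal, whose formation was reported in [3].

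For mixed charges, the bound on $H(q)$ gives

$$x^*Sx\ge x^*Hx\ge\kappa\sum_{\rm bonds}|x_j-x_k|^2 .$$

The eigenvectors of $F$ with nonzero eigenvalue are $\xi_j=\hat w\,e^{iq\cdot z_j}/\sqrt N$. For small $|q|$, their eigenvalues are $|w|^2/[\ell(\ell+c)]\ge\kappa/(q^2+c)$. If $|q|a\le\pi/2$, each bond between opposite charges contributes at least $2/N$ to the sum for $x=\Omega\xi$. Summing over $q$ gives $\Theta\ge\kappa pN\Lambda$, and (11) completes the proof of (C).

The restriction to large systems is also necessary. Place two opposite spirals at the corner and the center of a square cell. By symmetry, $B=0$ and $\nabla_1\nabla_1V_{12}$ is $V_{12}/2$ times the identity. Their relative displacement then decays at the rate $\gamma V_{12}$, for every $c$.

Linear instability has a nonlinear consequence. Near an equilibrium with a growing mode, the orbits that stay close lie on a center-stable manifold of positive codimension. Countably many such neighborhoods cover all these equilibria. By this standard argument [12], applied to the positions and phase differences, the initial conditions that converge to any frozen state with $G>0$ have measure zero.

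Several questions remain open. Our constants are not optimized, so we do not claim that (A) reaches the values of $c$ simulated in [3]. We have not proved that the motion following the instability is diffusive. Nor have we excluded that it eventually finds an irregular state or an exceptional charge pattern, such as one with segregated charges. The glassy range $c>0.845$ obeys different equations and is not treated here.

In summary, the lag of the spiral phases supplies a negative friction of order $c\log\min(N,1/c)$, while the ordinary friction is only of order $c$. For large $N$ and small $c$, this destabilizes every regular frozen state for almost all charge patterns. Because each growth rate is at most $\omega_0$, the number of growing modes at fixed $c$ is proportional to $N$. The mechanism can be tested directly: by Eq. (3), the time-averaged frequency variance in the liquid must equal $\beta/(1+\gamma^2)$ times the mean square core velocity, both taken with the weights $p_j$.

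---

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] G. Huber, P. Alstrøm and T. Bohr, Phys. Rev. Lett. **69**, 2380 (1992); H. Chaté and P. Manneville, Physica A **224**, 348 (1996).

[3] C. Brito, I. S. Aranson and H. Chaté, Phys. Rev. Lett. **90**, 068301 (2003). Equation numbers refer to arXiv:cond-mat/0208238.

[4] J. Davidsen, R. Erichsen, R. Kapral and H. Chaté, Phys. Rev. Lett. **93**, 018305 (2004).

[5] W. Liu and U. C. Täuber, arXiv:1910.01168.

[6] M. Aguareles, S. J. Chapman and T. Witelski, Phys. Rev. Lett. **101**, 224101 (2008); Physica D **239**, 348 (2010); Physica D **414**, 132699 (2020).

[7] P. S. Hagan, SIAM J. Appl. Math. **42**, 762 (1982). For a proof, see M. Aguareles, I. Baldomá and T. M.-Seara, arXiv:2306.02191.

[8] V. N. Biktashev, in *Nonlinear Waves II* (Springer, Heidelberg, 1989); I. S. Aranson, L. Kramer and A. Weber, Phys. Rev. E **47**, 3231 (1993).

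[9] H. Sakaguchi, S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. **79**, 1069 (1988); B. Blasius and R. Tönjes, Phys. Rev. Lett. **95**, 084101 (2005).

[10] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[11] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Sec. III.5.

[12] M. Shub, *Global Stability of Dynamical Systems* (Springer, New York, 1987), Theorem III.7. The covering argument is used for gradient descent by I. Panageas and G. Piliouras, arXiv:1605.00405.
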